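\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Lipschitz stability for time-harmonic elastic waves]{A short proof of uniqueness and Lipschitz stability in an inverse boundary value problem for time-harmonic elastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Beretta, de Hoop, Francini, Vessella and Zhai proved that piecewise constant Lam\'e parameters and density depend Lipschitz continuously on the local Dirichlet-to-Neumann map at one frequency. We give a short proof of their theorem, including the uniformity of the constant over all admissible domains and partitions. It uses weak compactness, the analyticity of solutions of the Helmholtz equation, and two explicit static fields. The proof also applies to Lipschitz interfaces and to finitely many measurements.
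\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of an isotropic elastic body $\Omega\subset\R^3$ from measurements made at one frequency $\omega>0$ on a part $\Sigma$ of its boundary. The displacement $u$ solves
\begin{equation}\label{system}
\begin{cases}
\dv(\CC\hn u)+\rho\omega^2u=0&\text{in }\Omega,\\
u=\psi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\hn u$ is the symmetric part of $\nabla u$, and $\CC S=\lambda(\operatorname{tr}S)I_3+2\mu S$ for symmetric matrices $S$. The Lam\'e parameters $\lambda,\mu$ and the density $\rho$ obey
\begin{equation}\label{bounds}
\alpha_0\le\mu\le\alpha_0^{-1},\qquad \lambda\le\alpha_0^{-1},\qquad 2\mu+3\lambda\ge\beta_0,\qquad 0\le\rho\le\gamma_0^{-1},
\end{equation}
with given positive $\alpha_0,\beta_0,\gamma_0$. The data are the tractions $(\CC\hn u)\nu|_\Sigma$ produced by all $\psi$ supported in $\Sigma$, and the inverse problem is to find $\lambda$, $\mu$ and $\rho$.

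For coefficients that are constant on the cells of a known partition, Beretta, de Hoop, Francini, Vessella and Zhai \cite{BdHFVZ} proved uniqueness and Lipschitz stability. Their constant depends on the geometry only through a few a priori bounds. The static case had been treated in \cite{BFV} for flat interfaces and in \cite{BFMRV} for $C^{1,\alpha}$ interfaces. These papers build on the method of Alessandrini and Vessella \cite{AV} for the conductivity equation. The proof in \cite{BdHFVZ} constructs Green's functions on an enlarged domain, compares them with Rongved's fundamental solution for two bonded half-spaces, and propagates smallness by three spheres inequalities. This is done once for the forward map and once for its Fr\'echet derivative, and the two estimates are combined by a result of Bacchelli and Vessella \cite{BaV}.

Other approaches are available for related problems. Kohn and Vogelius \cite{KV} obtained uniqueness by alternating boundary determination with Runge approximation. C\^arstea, Honda and Nakamura \cite{CHN}, adapting an argument of Ikehata, did the same for static anisotropic elasticity. R\"uland and Sincich \cite{RS} made the scheme quantitative for the Schr\"odinger equation, using a boundary stability theorem and quantitative unique continuation. On a fixed partition, Lipschitz stability follows by compactness once the forward map and its derivative are known to be injective (Bourgeois \cite{Bo}), and H\"older stability follows from uniqueness by analyticity (C\^arstea \cite{Ca}). Eberle \textit{et al.} \cite{EHMR} proved Lipschitz stability for the Lam\'e parameters by monotonicity, under a definiteness assumption.

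Here we prove the theorem of \cite{BdHFVZ} by a single argument by contradiction, in which the domain and the partition vary along with the coefficients. Two observations keep it short. First, unique continuation has to be applied only to a weak limit, so its qualitative form suffices. Second, a singular field has to solve only the static equation, and only on the far side of the interface. Whatever error it makes on the interface and on the near side is removed by duality. We can therefore use the fields $\nabla|x|^{-1}$ and Kelvin's solution for a homogeneous medium. No Green's function, two-phase fundamental solution, propagation of smallness or derivative of the forward map appears. Apart from textbook analysis, we quote one geometric fact about Lipschitz domains, stated in Section~\ref{notation}. Unlike the method of \cite{BdHFVZ}, the argument gives no way of computing the constant.

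Several ingredients come from earlier work. The induction along a chain of cells is that of \cite{AV}, and solutions whose pole approaches a boundary from outside were used by Alessandrini \cite{Al}. Proposition~\ref{transfer} is a sequential form of the usual duality proof of Runge approximation; compare \cite{KV,CHN}. Deducing a Lipschitz bound by compactness is in the spirit of \cite{Bo}, and Proposition~\ref{walkway} is an elementary substitute for Chenais' compactness theorem for Lipschitz domains \cite{Ch}.

Section 2 contains the assumptions and the statement. Section 3 collects three independent preliminary facts, and Section 4 proves the theorem. In Section 5 we record two extensions that come from the same proof.

\section{Main result}

\subsection{Direct problem}

Let $\Omega$ be a bounded Lipschitz domain with $|\Omega|\le A$. Displacements and test functions take values in $\R^3$. We collect the coefficients in the triple
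\[
p=(\lambda,\mu,q),\qquad q=\omega^2\rho .
\]
For any bounded triple $p$, we write $\CC_p$ for the tensor with Lam\'e parameters $\lambda,\mu$, and $\|p\|_\infty$ for the largest of the three $L^\infty$ norms. We set
\[
W_p(u,v)=\CC_p\hn u:\hn v-q\,u\cdot v,\qquad a_p(u,v)=\int_\Omega W_p(u,v)\dx .
\]
These expressions are symmetric in $u,v$ and linear in $p$. Coefficients on $\Omega$ and elements of $H^1_0(\Omega)$ are always extended by zero to $\R^3$.

As in \cite{BdHFVZ}, let $\CC_0$ have Lam\'e parameters $\lambda=(\beta_0-3\alpha_0)/2$ and $\mu=\alpha_0$, and let $\lambda_1^0$ be the first Dirichlet eigenvalue of $-\dv(\CC_0\hn\,\cdot\,)$ in $\Omega$.

\begin{proposition}\label{direct}
If \eqref{bounds} holds and $\omega^2\le\gamma_0\lambda_1^0/2$, then
\[
a_p(z,z)\ge c\|z\|_{H^1}^2\qquad\text{for all }z\in H^1_0(\Omega),
\]
where $c>0$ depends only on $A,\alpha_0,\beta_0$.
\end{proposition}

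\begin{proof}
If $S$ is symmetric with trace-free part $S^\circ$, then
\[
\CC S:S=2\mu|S^\circ|^2+\tfrac13(2\mu+3\lambda)(\operatorname{tr}S)^2\ge\min\{2\alpha_0,\beta_0\}|S|^2 .
\]
For $\CC_0$ the number $2\mu+3\lambda$ equals $(3\beta_0-5\alpha_0)/2\le\frac32\beta_0$, so $\CC_0S:S\le\frac32\CC S:S$. Since $q\le\lambda_1^0/2$,
\[
\int_\Omega q|z|^2\dx\le\frac12\int_\Omega\CC_0\hn z:\hn z\dx\le\frac34\int_\Omega\CC\hn z:\hn z\dx .
\]
We conclude by Korn's inequality $\|\nabla z\|_{L^2}^2\le2\|\hn z\|_{L^2}^2$ and by the bound $\|z\|_{L^2}\le A^{1/3}\|z\|_{L^6}\le CA^{1/3}\|\nabla z\|_{L^2}$.
\end{proof}

We give $H^{1/2}(\partial\Omega)$ the trace norm, that is, the least $H^1(\Omega)$ norm of an extension. By the Lax--Milgram lemma, \eqref{system} has a unique solution, and
\begin{equation}\label{energy}
\|u\|_{H^1(\Omega)}\le C\|\psi\|_{H^{1/2}(\partial\Omega)},
\end{equation}
with $C$ depending only on $c$ and on a bound for $\|p\|_\infty$. For $\Sigma$ open in $\partial\Omega$, let $H^{1/2}_{co}(\Sigma)$ be the space of traces supported in $\Sigma$. The local Dirichlet-to-Neumann map $\Lambda_p=\Lambda^\Sigma_{\CC,\rho}$ is given by
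\[
\langle\Lambda_p\psi,\phi\rangle=a_p(u,v),\qquad \psi,\phi\in H^{1/2}_{co}(\Sigma),
\]
where $u$ solves \eqref{system} and $v\in H^1(\Omega)$ is any extension of $\phi$. The norm of a bilinear form on $H^{1/2}_{co}(\Sigma)$ is denoted by $\|\cdot\|_\star$.

\subsection{Notation and definitions}\label{notation}

Fix $L\ge1$ and write $x=(x',x_3)$. Let $B_r$ be the ball of radius $r$ about the origin, and put
\[
Q_{r,L}=\{|x'|<r,\ |x_3|<Lr\},\qquad Q=Q_{1/3,L},\qquad Q^\pm=Q\cap\{\pm x_3>0\}.
\]
A rigid motion $T$ with linear part $R$ acts on displacements by $u\mapsto R^{-1}u\circ T$. By isotropy, our forms and norms are invariant under such changes of coordinates.

\begin{definition}
A bounded domain $D$ is of Lipschitz class with constants $1,L$ if each point of $\partial D$ is the origin of Cartesian coordinates in which $D\cap Q_{1,L}=\{x\in Q_{1,L}:x_3>g(x')\}$, where $g(0)=0$ and $\|g\|_{C^{0,1}}\le L$.
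\end{definition}

The geometric fact that we quote is \cite[Proposition 5.5]{ARRV}: there is $s_0>0$, depending only on $L$, such that for every such domain the set
\begin{equation}\label{inner}
(D)_s=\{x\in D:\operatorname{dist}(x,\partial D)>s\}\quad\text{is connected for }0<s<s_0 .
\end{equation}

\subsection{Main assumptions}

The hypotheses are those of \cite{BdHFVZ}.

\begin{assumption}\label{A1}
We have $|\Omega|\le A$ and $\overline\Omega=\bigcup_{j=1}^N\overline{D_j}$, where the cells $D_j$ are disjoint connected open subsets of $\Omega$ of Lipschitz class with constants $1,L$. For each $j$ there are a chain $D_{j_1}=D_1,\dots,D_{j_M}=D_j$ and rigid motions $T_1,\dots,T_M$ such that, with $D_{j_0}=\R^3\setminus\overline\Omega$,
\[
T_k(Q)\cap D_{j_{k-1}}=T_k(Q^+),\qquad T_k(Q)\cap D_{j_k}=T_k(Q^-),\qquad k=1,\dots,M.
\]
Moreover, $T_1(Q)\cap\partial\Omega\subset\Sigma$, and $T_k(Q)\subset\Omega$ for $k\ge2$.
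\end{assumption}

\begin{assumption}\label{A2}
The functions $\lambda,\mu,\rho$ are constant on each $D_j$ and satisfy \eqref{bounds}.
\end{assumption}

\begin{assumption}\label{A3}
The frequency satisfies $0<\omega^2\le\gamma_0\lambda_1^0/2$.
\end{assumption}

By deleting loops from a chain we may take $M\le N$. Since $\Omega$ contains a ball of radius $1/6$, the eigenvalue $\lambda_1^0$, and hence $q$, is bounded in terms of $\alpha_0,\beta_0$. So the values of $p$ lie in a compact set $\mathbf K\subset\R^3$ that depends only on $\alpha_0,\beta_0$, and on which $\mu>0$ and $\lambda+2\mu>0$.

\subsection{Statement of the main result}

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A3} hold, and let $(\CC^1,\rho^1)$ and $(\CC^2,\rho^2)$ satisfy Assumption \ref{A2}. Put $p^i=(\lambda^i,\mu^i,\omega^2\rho^i)$. There is a constant $C$, depending only on $L,A,N,\alpha_0,\beta_0$, such that
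\begin{equation}\label{stab}
\|p^1-p^2\|_\infty\le C\|\Lambda_{p^1}-\Lambda_{p^2}\|_\star .
\end{equation}
Consequently
\begin{equation}\label{stab2}
\|(\lambda^1,\mu^1,\rho^1)-(\lambda^2,\mu^2,\rho^2)\|_\infty
\le C\max\{1,\omega^{-2}\}\,\|\Lambda^\Sigma_{\CC^1,\rho^1}-\Lambda^\Sigma_{\CC^2,\rho^2}\|_\star ,
\end{equation}
and $\Lambda^\Sigma_{\CC,\rho}$ determines $\CC$ and $\rho$.
\end{theorem}

\begin{remark}
Estimate \eqref{stab2} is the main theorem of \cite{BdHFVZ}. The statement in the 2014 preprint does not list $\omega$ among the arguments of the constant, although the constants in its proof depend on $\omega$. This dependence is unavoidable, and the factor $\omega^{-2}$ is sharp. Indeed, if $\CC^1=\CC^2$, then \eqref{energy} and \eqref{aless} below give $\|\Lambda_{p^1}-\Lambda_{p^2}\|_\star\le C\omega^2\|\rho^1-\rho^2\|_{L^\infty}$.
\end{remark}

\section{Preliminary results}

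Let $u^1,u^2$ solve \eqref{system} with coefficients $p^1,p^2$ and boundary values $\phi,\psi\in H^{1/2}_{co}(\Sigma)$, respectively. The symmetry of $\Lambda_{p^2}$ gives Alessandrini's identity
\begin{equation}\label{aless}
\langle(\Lambda_{p^1}-\Lambda_{p^2})\phi,\psi\rangle=a_{p^1}(u^1,u^2)-a_{p^2}(u^2,u^1)=a_{p^1-p^2}(u^1,u^2).
\end{equation}
For a constant triple $p$ we write
\[
\LL_pu=\mu\Delta u+(\lambda+\mu)\nabla\dv u+qu,
\]
so that
\begin{equation}\label{parts}
\int_{\R^3}\big(W_p(\phi,z)+\LL_p\phi\cdot z\big)\dx=0,\qquad \phi\in C_c^\infty(\R^3),\ z\in H^1(\R^3).
\end{equation}

\subsection{Unique continuation}

\begin{proposition}\label{ucp}
Let $p\in\mathbf K$, and let $\LL_pw=0$ in the sense of distributions in a connected open set $O$. If $w$ vanishes on a nonempty open subset of $O$, then $w=0$ in $O$.
\end{proposition}

\begin{proof}
Taking the divergence gives $((\lambda+2\mu)\Delta+q)\dv w=0$. So $\dv w$ is analytic, and therefore zero. Then $(\mu\Delta+q)w=0$, so $w$ too is analytic, and therefore zero.
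\end{proof}

\subsection{Singular solutions}

The next proposition identifies the three parameters in one cell. It involves only constant coefficients.

\begin{proposition}\label{singular}
Let $p^1,p^2\in\mathbf K$ and $h\in\R^3$. Set
\begin{gather*}
b(\phi,\psi)=\int_{Q^-}W_h(\phi,\psi)\dx,\qquad R_i(\phi)=\|\LL_{p^i}\phi\|_{L^{6/5}(Q^-)},\\
X(\phi)=\|\CC_h\hn\phi\|_{L^2(Q^-)}+\|\phi\|_{L^{6/5}(Q^-)} .
\end{gather*}
Suppose that, for some $C$ and all $\phi,\psi\in C_c^\infty(Q)$,
\begin{equation}\label{local}
|b(\phi,\psi)|\le C\big(X(\phi)R_2(\psi)+R_1(\phi)X(\psi)+R_1(\phi)R_2(\psi)\big).
\end{equation}
Then $h=0$.
\end{proposition}

\begin{proof}
Write $h=(\lambda',\mu',q')$ and $\|\cdot\|=\|\cdot\|_{L^2(Q^-)}$. For a function $f$ on $\R^3\setminus\{0\}$ and $0<t<1/12$, put $f_t(x)=f(x-te_3)$. Constants below do not depend on $t$.

Let $U,V$ be smooth in $\R^3\setminus\{0\}$ and homogeneous of degree $-1$ or $-2$, and suppose that they solve the static equations $\dv(\CC_{p^1}\hn U)=0$ and $\dv(\CC_{p^2}\hn V)=0$ there. Fix a scalar cutoff $\eta\in C_c^\infty(Q)$ equal to $1$ on $B_{1/6}$. Since $te_3\notin\overline{Q^-}$, there are $\phi,\psi\in C_c^\infty(Q)$, depending on $t$, that agree on $Q^-$ with $\eta U_t$ and $\eta V_t$.

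On $Q^-$ we have $|x-te_3|\ge|x|$. Hence $|U_t|\le C|x|^{-2}\in L^{6/5}(Q^-)$, and $U_t$ and its derivatives are bounded on $Q^-\setminus B_{1/6}$. It follows that $\LL_{p^1}\phi=q^1\eta U_t+O(1)$ on $Q^-$, and that
\[
R_1(\phi)\le C,\qquad X(\phi)\le\|\CC_h\hn U_t\|+C .
\]
The same applies to $\psi$, $V_t$ and $R_2$, and $b(\phi,\psi)=b(U_t,V_t)+O(1)$. Thus \eqref{local} gives
\begin{equation}\label{UV}
|b(U_t,V_t)|\le C\big(1+\|\CC_h\hn U_t\|+\|\CC_h\hn V_t\|\big).
\end{equation}
Let $\Phi(x)=|x|^{-1}$. The substitution $x=ty$ shows that, as $t\to0$,
\begin{equation}\label{scale}
\|\nabla^2\Phi_t\|^2\asymp t^{-3},\qquad \|\nabla\Phi_t\|^2\asymp\|\partial_3\Phi_t\|^2\asymp t^{-1}.
\end{equation}

First take $U=V=\nabla\Phi$. This field is harmonic and divergence free, so it solves every static Lam\'e system with constant coefficients. Inequality \eqref{UV} becomes
\[
\big|\,2\mu'\|\nabla^2\Phi_t\|^2-q'\|\nabla\Phi_t\|^2\big|\le C\big(1+|\mu'|\,\|\nabla^2\Phi_t\|\big).
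\]
Multiplying by $t^3$ and letting $t\to0$ gives $\mu'=0$. What remains is $|q'|\,\|\nabla\Phi_t\|^2\le C$, so $q'=0$.

Next take $U=\Gamma_{p^1}$ and $V=\Gamma_{p^2}$, where
\[
\Gamma_p=\frac{\lambda+2\mu}{\mu}\,\Phi e_3-\frac{\lambda+\mu}{2\mu}\,\nabla\partial_3|x|
\]
is a multiple of Kelvin's solution. From $\Delta|x|=2\Phi$ we get $\dv\Gamma_p=\partial_3\Phi$ and $\mu\Delta\Gamma_p=-(\lambda+\mu)\nabla\partial_3\Phi$, so $\Gamma_p$ solves the static equation. As $\mu'=q'=0$, inequality \eqref{UV} now reads
\[
|\lambda'|\,\|\partial_3\Phi_t\|^2\le C\big(1+\|\partial_3\Phi_t\|\big),
\]
and so $\lambda'=0$.
\end{proof}

\subsection{Limits of chains}

The following proposition is needed only to make the constant in \eqref{stab} independent of the geometry. For a fixed partition one can take $O_k=D_k$. We say that an open set is \emph{eventually contained} in the sets $D^n$ if each of its compact subsets lies in $D^n$ for all large $n$. This property is preserved by unions.

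\begin{proposition}\label{walkway}
For each $n$, let $D_1^n,\dots,D_M^n$ be a chain as in Assumption \ref{A1}, with rigid motions $T_1^n=\mathrm{id},T_2^n,\dots,T_M^n$ and with $A,L,M$ independent of $n$. Along a subsequence, each $T_k^n$ converges to a rigid motion $T_k$, and for $1\le k<M$ there is a connected open set
\[
O_k\supset T_k(Q^-)\cup T_{k+1}(Q^+)
\]
that is eventually contained in $D_k^n$.
\end{proposition}

\begin{proof}
Fix $0<s<\min\{s_0,1/6\}$ and let $k<M$. The set $(D_k^n)_s$ is connected by \eqref{inner}, and it contains $T_k^n(-e_3/6)$ and $T_{k+1}^n(e_3/6)$. A maximal $2s$-separated subset of it has at most $A/|B_s|$ points, so its diameter is at most $4sA/|B_s|$. Since $T_1^n=\mathrm{id}$, all these sets lie in one fixed ball.

Along a subsequence, therefore, the rigid motions converge, and the closure of $(D_k^n)_s$ converges in the Hausdorff distance to a connected compact set $F_k$. This set contains $T_k(-e_3/6)$ and $T_{k+1}(e_3/6)$. Take
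\[
O_k=T_k(Q^-)\cup\{x:\operatorname{dist}(x,F_k)<s/2\}\cup T_{k+1}(Q^+).
\]
Each of the three sets is connected and eventually contained in $D_k^n$, and the middle one meets the other two.
\end{proof}

\section{Proof of the main result}

\subsection{Normalized differences}

Suppose that \eqref{stab} fails for some $L,A,N,\alpha_0,\beta_0$. Then there are admissible domains $\Omega_n$, with their own partitions, sets $\Sigma$ and frequencies, and admissible triples $p_n^1\ne p_n^2$, such that
\begin{equation}\label{contra}
E_n^{-1}\|\Lambda_{p_n^1}-\Lambda_{p_n^2}\|_\star\to0,\qquad E_n=\|p_n^1-p_n^2\|_\infty .
\end{equation}
On $\Omega_n$ put
\[
h_n=(p_n^1-p_n^2)/E_n,\qquad a_n^i=a_{p_n^i},\qquad b_n=a_{h_n}.
\]
These forms are bounded on $H^1(\Omega_n)$, and the $a_n^i$ are coercive on $H^1_0(\Omega_n)$, uniformly in $n$.

Choose a chain ending in a cell where $\|h_n\|_\infty=1$ is attained. Relabel it $D_1^n,\dots,D_M^n$, let $D_0^n=\R^3\setminus\overline{\Omega_n}$, and use coordinates in which $T_1^n=\mathrm{id}$. Denote by $p^i_{n,k}$ and $h_{n,k}$ the values of $p_n^i$ and $h_n$ on $D_k^n$; they are zero for $k=0$. After passing to a subsequence, $M\le N$ is fixed, the conclusion of Proposition \ref{walkway} holds, and
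\[
p^i_{n,k}\to\bar p^{\,i}_k,\qquad h_{n,k}\to\bar h_k,\qquad k=0,\dots,M.
\]
Here $\bar p^{\,i}_k\in\mathbf K$ for $k\ge1$, $\bar h_0=0$ and $\bar h_M\ne0$. We shall reach a contradiction by showing that every $\bar h_k$ is zero.

Write $Q_k=T_k(Q)$ and $Q_k^\pm=T_k(Q^\pm)$ for the limit cylinders. The sets $Q_k^-$ and $O_k$ are eventually contained in $D_k^n$, and $Q_k^+$ is eventually contained in $D^n_{k-1}$. So $p_n^i$, $h_n$ and the characteristic functions of the cells of the chain converge boundedly and almost everywhere on $Q_k$ and on $O_k$. Their products with a fixed test function supported in one of these sets, or with its derivatives, therefore converge strongly in $L^2$ and in $L^{6/5}$. This justifies the passages to the limit below.

\subsection{Test fields}

Let $\phi\in C_c^\infty(Q_k)$, and let $n$ be so large that $\operatorname{supp}\phi\subset T_k^n(Q)$. Define $u^i_{n,k}[\phi]=\phi+r_n$ on $\Omega_n$, where $r_n\in H^1_0(\Omega_n)$ solves
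\[
a_n^i(r_n,z)=\int_{D_k^n}\LL_{p^i_{n,k}}\phi\cdot z\dx\qquad\text{for all }z\in H^1_0(\Omega_n).
\]
Thus we correct only the error that $\phi$ makes inside $D_k^n$. By coercivity and the embedding $H^1(\R^3)\subset L^6(\R^3)$,
\begin{equation}\label{corrector}
\limsup_{n\to\infty}\|r_n\|_{H^1}\le C\|\LL_{\bar p^{\,i}_k}\phi\|_{L^{6/5}(Q_k^-)},
\end{equation}
with $C$ independent of $\phi$. In particular, $u^i_{n,k}[\phi]$ is bounded in $H^1(\Omega_n)$. Now subtract \eqref{parts}, with $p=p^i_{n,k}$, from $a_n^i(\phi,z)+a_n^i(r_n,z)$. The integrals over $D_k^n$ cancel, and for all $z\in H^1_0(\Omega_n)$ we are left with
\begin{equation}\label{source}
a_n^i(u^i_{n,k}[\phi],z)=\int_{D^n_{k-1}}\Big(W_{p^i_{n,k-1}-p^i_{n,k}}(\phi,z)-\LL_{p^i_{n,k}}\phi\cdot z\Big)\dx .
\end{equation}

For $k\ge2$ the field $u^i_{n,k}[\phi]$ belongs to $H^1_0(\Omega_n)$. For $k=1$ the right side of \eqref{source} is zero, because $z=0$ on $D_0^n$. Hence $u^i_{n,1}[\phi]$ is the solution of \eqref{system} with boundary value $\phi|_{\partial\Omega_n}\in H^{1/2}_{co}(\Sigma)$. The norm of this boundary value is at most $\|\phi\|_{H^1}$, so \eqref{aless} and \eqref{contra} give
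\begin{equation}\label{start}
b_n\big(u^1_{n,1}[\phi],u^2_{n,1}[\psi]\big)\to0\qquad\text{for all }\phi,\psi\in C_c^\infty(Q_1).
\end{equation}
This is the only use we make of the data.

\subsection{From the boundary to an interface}

\begin{proposition}\label{transfer}
Let $2\le k\le M$ and $i\in\{1,2\}$, and assume that $\bar h_0=\dots=\bar h_{k-1}=0$. Let $\|v_n\|_{H^1(\Omega_n)}$ be bounded, and suppose that
\[
b_n(u^i_{n,1}[\zeta],v_n)\to0\qquad\text{for all }\zeta\in C_c^\infty(Q_1).
\]
Then $b_n(u^i_{n,k}[\phi],v_n)\to0$ for all $\phi\in C_c^\infty(Q_k)$.
\end{proposition}

\begin{proof}
We omit the index $i$. Define $w_n\in H^1_0(\Omega_n)$ by
\begin{equation}\label{dual}
a_n(z,w_n)=b_n(z,v_n)\qquad\text{for all }z\in H^1_0(\Omega_n).
\end{equation}
The sequence $w_n$ is bounded in $H^1(\R^3)$. Let $w$ be the weak limit of any weakly convergent subsequence. We show that $w=0$ on $Q_k^+$.

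Let $1\le j<k$, and let $\zeta$ belong to $C_c^\infty(Q_j)$ or to $C_c^\infty(O_j)$. We claim that $a_n(\zeta,w_n)\to0$. Since $\bar h_{j-1}=\bar h_j=0$, we have $b_n(\zeta,v_n)\to0$. Except in the case of $Q_1$, the function $\zeta$ lies in $H^1_0(\Omega_n)$ for large $n$, and the claim follows from \eqref{dual}. If $\zeta\in C_c^\infty(Q_1)$, put $u_n=u_{n,1}[\zeta]$. Then $a_n(u_n,w_n)=0$ and $\zeta-u_n\in H^1_0(\Omega_n)$, so
\[
a_n(\zeta,w_n)=a_n(\zeta-u_n,w_n)=b_n(\zeta,v_n)-b_n(u_n,v_n)\to0
\]
by hypothesis. This proves the claim. In the limit it says that $\LL_{\bar p_j}w=0$ in $O_j$, and that
\begin{equation}\label{interface}
\int_{Q_j^+}W_{\bar p_{j-1}}(\zeta,w)\dx+\int_{Q_j^-}W_{\bar p_j}(\zeta,w)\dx=0\qquad\text{for all }\zeta\in C_c^\infty(Q_j).
\end{equation}

We have $w=0$ on $Q_1^+$, which lies outside every $\Omega_n$. Suppose that $w=0$ on $Q_j^+$ for some $j<k$. Then we may replace $\bar p_{j-1}$ by $\bar p_j$ in \eqref{interface}. Hence $\LL_{\bar p_j}w=0$ in the connected open set $Q_j\cup O_j$. By Proposition \ref{ucp}, $w$ vanishes on this set, which contains $Q_{j+1}^+$. By induction, $w=0$ on $Q_k^+$.

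It follows that the whole sequence $w_n$ tends weakly to zero in $H^1(Q_k^+)$. By \eqref{dual},
\[
b_n(u_{n,k}[\phi],v_n)=a_n(u_{n,k}[\phi],w_n),
\]
and this is the right side of \eqref{source} with $z=w_n$. There $w_n$ and $\nabla w_n$ are integrated against functions that converge in $L^2(\R^3)$ to limits vanishing outside $Q_k^+$. So the integral tends to zero.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $1\le k\le M$ and assume that $\bar h_0=\dots=\bar h_{k-1}=0$. Then
\begin{equation}\label{atk}
b_n\big(u^1_{n,k}[\phi],u^2_{n,k}[\psi]\big)\to0\qquad\text{for all }\phi,\psi\in C_c^\infty(Q_k).
\end{equation}
For $k=1$ this is \eqref{start}. For $k\ge2$ we start from \eqref{start} and use Proposition \ref{transfer} twice. Taking $i=1$ and $v_n=u^2_{n,1}[\zeta]$ gives $b_n(u^1_{n,k}[\phi],u^2_{n,1}[\zeta])\to0$ for every $\zeta\in C_c^\infty(Q_1)$. As $b_n$ is symmetric, we may then take $i=2$ and $v_n=u^1_{n,k}[\phi]$, which gives \eqref{atk}.

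Write the two fields in \eqref{atk} as $\phi+r_n^1$ and $\psi+r_n^2$, so that
\begin{equation}\label{expand}
|b_n(\phi,\psi)|\le|b_n(\phi,r_n^2)|+|b_n(r_n^1,\psi)|+|b_n(r_n^1,r_n^2)|+o(1).
\end{equation}
We use the notation of Proposition \ref{singular} in the cylinder $Q_k$, with $p^i=\bar p^{\,i}_k$ and $h=\bar h_k$. Since $\bar h_{k-1}=0$, we have $h_n\to\bar h_k\chi_{Q_k^-}$ almost everywhere in $Q_k$. Hence $b_n(\phi,\psi)\to b(\phi,\psi)$. Also
\[
|b_n(\phi,r_n^2)|\le\|\CC_{h_n}\hn\phi\|_{L^2}\|\nabla r_n^2\|_{L^2}+\big\||h_n|\phi\big\|_{L^{6/5}}\|r_n^2\|_{L^6},
\]
and by \eqref{corrector} the upper limit of this is at most $CX(\phi)R_2(\psi)$. In the same way, the next two terms in \eqref{expand} have upper limits at most $CR_1(\phi)X(\psi)$ and $CR_1(\phi)R_2(\psi)$. Thus \eqref{local} holds, and Proposition \ref{singular} gives $\bar h_k=0$.

By induction $\bar h_M=0$, a contradiction. This proves \eqref{stab}, from which \eqref{stab2} and uniqueness follow at once.
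\end{proof}

\section{Remarks on two extensions}

The proof makes no essential use of the flatness of the interfaces.

\begin{corollary}
Theorem \ref{main} remains true if, in the $k$th condition of Assumption \ref{A1}, the half-cylinders $Q^\pm$ are replaced by $\{x\in Q:\pm(x_3-g_k(x'))>0\}$, where $g_k(0)=0$ and $g_k$ has Lipschitz constant at most $L$.
\end{corollary}

\begin{proof}
The new sets $Q^\pm$ are connected and contain the balls of radius $1/(6\sqrt{1+L^2})$ about $\pm e_3/6$. In Proposition \ref{walkway}, take $s$ smaller than this radius, and use the Arzel\`a--Ascoli theorem to make the functions $g_k^n$ converge uniformly. In Proposition \ref{singular} we now have
\[
Q\cap\{x_3<-L|x'|\}\subset Q^-\subset\{x_3<L|x'|\}.
\]
Hence $|x-te_3|\ge|x|/\sqrt{1+L^2}$ on $Q^-$. Both cones are invariant under dilations and have positive distance from $e_3$, so \eqref{scale} still holds. The rest of the proof is unchanged.
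\end{proof}

The data entered only through \eqref{start}, one pair of test functions at a time. So finitely many measurements suffice. For a fixed geometry this is a known phenomenon; see \cite{Ha,AS}. Here the same measurements serve for all admissible domains and partitions. We use the same $T_1$ for all chains, as we may, and coordinates in which $T_1=\mathrm{id}$.

\begin{corollary}
Let $\phi_1,\phi_2,\ldots\in C_c^\infty(Q)$ span a dense subspace of $H^1_0(Q)$. There is an integer $m$, depending only on this sequence and on $L,A,N,\alpha_0,\beta_0$, such that under the hypotheses of Theorem \ref{main}
\[
\|p^1-p^2\|_\infty\le m\max_{j,l\le m}|\langle(\Lambda_{p^1}-\Lambda_{p^2})\phi_j,\phi_l\rangle| .
\]
\end{corollary}

\begin{proof}
Otherwise, choose a counterexample for each $m=n$, and use this sequence in place of \eqref{contra}. Then \eqref{start} holds for each pair $\phi_j,\phi_l$. By \eqref{energy}, the bilinear forms in \eqref{start} are uniformly bounded on $H^1_0(Q)$, so \eqref{start} holds for all $\phi,\psi$. The rest of Section 4 gives a contradiction.
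\end{proof}

\end{document}
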